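\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Av}{Av}

\title{Additivity violation of quantum channels\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a typical quantum channel and its complex conjugate violate additivity of minimum output entropy. It covers the whole regime of Fukuda's theorem: the output dimension $k$ is large, the environment dimension $n$ satisfies $k^2=O(n)$, and the input dimension is any fixed multiple of $n$. The key estimate comes from two applications of Jensen's inequality and one Gaussian integral. No $\epsilon$-net, L\'evy's lemma, Dvoretzky's theorem or free probability is needed. The constants are explicit, the failure probability is at most $e^{-n}$, and the argument also applies to random unitary channels.
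\end{abstract}

\section{Preliminary}
\subsection{Introduction}

Hastings \cite{Has09} discovered that a quantum channel $\Phi$ and its complex conjugate $\bar\Phi$ can satisfy
\begin{equation}\label{eq:violation}
S_{\min}(\Phi\otimes\bar\Phi)<S_{\min}(\Phi)+S_{\min}(\bar\Phi).
\end{equation}
In this formula $S(\rho)=-\trace[\rho\log\rho]$ is the \emph{von Neumann entropy}, and $S_{\min}(\Phi)=\min_\rho S(\Phi(\rho))$ is the \emph{minimum output entropy}. By concavity the minimum is attained at a pure state. Together with Shor's equivalences \cite{Sho04}, this inequality shows that entangled inputs can improve the rate of classical communication.

The proof has been reworked many times. Fukuda, King and Moser \cite{FKM10} gave a detailed account, and Brand\~ao and Horodecki \cite{BH10} recast it in terms of concentration of measure. Aubrun, Szarek and Werner \cite{ASW11} deduced \eqref{eq:violation} from a sharp form of Dvoretzky's theorem. Fukuda \cite{Fuk14} then showed that a localized L\'evy's lemma and an $\epsilon$-net suffice. His theorem allows input, output and environment dimensions $l,k,n$ with $l=an$ and $k^2\le\beta n$, for arbitrary $a,\beta>0$ and large $k$. That paper is the closest to the present one.

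A second line of proofs uses free probability, with $k$ fixed and $n\to\infty$ \cite{BCN16,Col18}. The proof of Collins \cite{Col18} is very short, given Haagerup's inequality and the strong convergence theorem for Haar unitaries. More recently, deterministic constructions \cite{LW26,ZZCW26} and explicit ones \cite{SG26,CLW26} have appeared. Fang \cite{Fan26} gives a small computer-assisted example and a table of further constructions. These results concern specially structured channels, rather than typical channels of prescribed dimensions.

Here we reprove the main theorem of \cite{Fuk14} by an elementary argument. The difficulty is to show that \emph{every} output lies within $O(1/k)$ of the maximally mixed state in the Hilbert--Schmidt norm. The largest such distance is the maximum of a cubic polynomial $F$ on a product of two balls. Jensen's inequality bounds this maximum in terms of the integral of $e^{tF}$. A second use of Jensen's inequality bounds the expectation of the integrand by a Gaussian integral, which can be computed exactly.

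Several ideas are borrowed. The reduction in Section \ref{sec:main} is the usual one, with the Bell state estimate of Hayden and Winter \cite{HW08} and the quadratic entropy bound of \cite{BH10}. Testing outputs against traceless matrices appears in \cite{Col18} and in later work such as \cite{SG26}. Lemma \ref{lem:max} is an elementary instance of the variational, or PAC-Bayesian, method, which has been used in place of nets for random matrices and tensors \cite{Zhi24,Ade25}. Its device of shrinking a convex body towards a maximizer is known from \cite{BK99}. Lemma \ref{lem:gauss} is a standard type of Gaussian computation. The contribution is to combine these into a proof of the uniform output bound, which we have not seen done before. All the steps are proved below.

Sections \ref{sec:main} and \ref{sec:tech} contain the entire proof. Section \ref{sec:compare} compares it with earlier ones, and Section \ref{sec:RU} treats random unitary channels.

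\subsection{Channel}

Logarithms are natural. We write $|x|$ for the Euclidean norm of a vector, $x^*$ for its adjoint, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Throughout, $k\ge2$ and $1\le l\le kn$.

An isometry $V:\C^l\to\C^k\otimes\C^n$ defines a channel and its conjugate,
\[
\Phi(\rho)=\trace_{\C^n}[V\rho V^*],\qquad
\bar\Phi(\rho)=\trace_{\C^n}[\bar V\rho\bar V^*].
\]
Since $\bar\Phi(\bar\rho)=\overline{\Phi(\rho)}$, we have $S_{\min}(\bar\Phi)=S_{\min}(\Phi)$. The \emph{output radius} of $\Phi$ is
\[
R=\max_{|x|=1}\left\|\Phi(xx^*)-I_k/k\right\|_2 .
\]

A \emph{random channel} is given by $V=UV_0$, where $V_0$ is a fixed isometry and $U\in\mathcal U(kn)$ is Haar distributed. The range of $V$ is then a uniformly random $l$-dimensional subspace, as in \cite{Fuk14}. We use only one property of this model: for each fixed unit vector $x$, the vector $Vx$ is uniform on the unit sphere of $\C^k\otimes\C^n$.

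\section{Additivity violation}\label{sec:main}

Both entropy estimates that we need come from one identity. For $t\ge0$ let $\eta(t)=t\log t-t+1$. This function is nonnegative and is increasing on $[1,\infty)$. Also $\eta(t)\le(t-1)^2$, because $\log t\le t-1$. A state $\rho$ on $\C^d$ with eigenvalues $\lambda_1,\dots,\lambda_d$ satisfies
\begin{equation}\label{eq:eta}
\log d-S(\rho)=\frac1d\sum_{i=1}^d\eta(d\lambda_i).
\end{equation}

For the product channel, we follow \cite{HW08} and use the Bell state $b_d=d^{-1/2}\sum_{i=1}^de_i\otimes e_i$.

\begin{lemma}\label{lem:bell}
For every isometry $V$ with $l=an$ and $ak\ge1$,
\[
S_{\min}(\Phi\otimes\bar\Phi)\le2\log k-\frac{a\log(ak)-a}{k}.
\]
\end{lemma}

\begin{proof}
Let $\psi=(V\otimes\bar V)b_l=l^{-1/2}\sum_jVe_j\otimes\overline{Ve_j}$. Every unit vector $v\in\C^k\otimes\C^n$ has $b_{kn}^*(v\otimes\bar v)=(kn)^{-1/2}$, so $b_{kn}^*\psi=\sqrt{l/(kn)}$. After reordering the tensor factors, $b_{kn}=b_k\otimes b_n$. Hence the output $\sigma=(\Phi\otimes\bar\Phi)(b_lb_l^*)$ satisfies
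\[
b_k^*\sigma b_k=\psi^*(b_kb_k^*\otimes I_{n^2})\psi\ge|b_{kn}^*\psi|^2=\frac ak .
\]
Thus $\sigma$ has an eigenvalue at least $a/k$. Keeping only its term in \eqref{eq:eta}, with $d=k^2$, gives
$2\log k-S(\sigma)\ge\eta(ak)/k^2\ge(a\log(ak)-a)/k$.
\end{proof}

For a single channel, we use the bound of \cite{BH10}.

\begin{lemma}\label{lem:single}
For every isometry $V$, we have $S_{\min}(\Phi)\ge\log k-kR^2$.
\end{lemma}

\begin{proof}
Inserting $\eta(t)\le(t-1)^2$ in \eqref{eq:eta} gives $\log k-S(\rho)\le k\|\rho-I_k/k\|_2^2$. Apply this to $\rho=\Phi(xx^*)$.
\end{proof}

The following is the main theorem of \cite{Fuk14}, with an explicit threshold and probability.

\begin{thm}[Main theorem]\label{thm:main}
Let $a,\beta>0$ and $C=20a+10\beta+12$. Suppose that
\[
l=an,\qquad k^2\le\beta n,\qquad k>\frac1a\exp\left(1+\frac{2C^2}{a}\right).
\]
Then, with probability at least $1-e^{-n}$, the random channel $\Phi$ satisfies
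\begin{equation}\label{eq:gap}
S_{\min}(\Phi)+S_{\min}(\bar\Phi)-S_{\min}(\Phi\otimes\bar\Phi)
\ge\frac{a\log(ak)-a-2C^2}{k}>0 .
\end{equation}
\end{thm}

\begin{proof}
Theorem \ref{thm:radius} below gives $R\le C/k$ with probability at least $1-e^{-n}$. On this event, Lemma \ref{lem:single} yields $S_{\min}(\bar\Phi)=S_{\min}(\Phi)\ge\log k-C^2/k$. Subtracting the bound of Lemma \ref{lem:bell} gives the first inequality in \eqref{eq:gap}. The second is the assumption on $k$.
\end{proof}

\begin{rmk}
The threshold for $k$ does not depend on $n$, and only the inequality $k^2\le\beta n$ is assumed. So the theorem includes the case $k^2/n\to0$, and in particular that of a fixed large $k$ with $n\to\infty$. The threshold is also continuous in $a$, so the ratio $l/n$ may vary in any compact subset of $(0,\infty)$. This is the full regime $l\sim n$, $k^2=O(n)$ of \cite{Fuk14}.
\end{rmk}

\section{Technical part}\label{sec:tech}

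Let $H$ be the real vector space of traceless Hermitian $k\times k$ matrices, and put
\[
K=\{(x,A)\in\C^l\times H:\ |x|\le1,\ \|A\|_2\le1\}.
\]
This is a convex body of real dimension less than $2l+k^2$. We write $\Av_K$ for the average over $K$ with respect to Lebesgue measure. Define
\[
F(x,A)=\trace[A\,\Phi(xx^*)]=(Vx)^*(A\otimes I_n)(Vx),
\]
which is quadratic in $x$ and linear in $A$. For a unit vector $x$, the matrix $D=\Phi(xx^*)-I_k/k$ lies in $H$, and $F(x,A)=\trace[AD]$ because $\trace A=0$. The maximum of $\trace[AD]$ over the unit ball of $H$ is $\|D\|_2$. Therefore
\begin{equation}\label{eq:dual}
R=\max_KF=\max_K|F| .
\end{equation}

The first lemma is deterministic. It replaces this maximum by an average.

\begin{lemma}\label{lem:max}
For every isometry $V$ and every $t\ge0$,
\[
e^{2tR/9}\le3^{2l+k^2}\Av_Ke^{tF}.
\]
\end{lemma}

\begin{proof}
Choose $(x_0,A_0)\in K$ with $F(x_0,A_0)=R$, and set
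\[
K'=\tfrac23(x_0,A_0)+\tfrac13K .
\]
By convexity $K'\subseteq K$, and $K'$ occupies a fraction at least $3^{-(2l+k^2)}$ of the volume of $K$. With $(x,A)$ as the variable of integration,
\[
\Av_{K'}F=\frac{\Av_KF(2x_0+x,\,2A_0+A)}{27}
=\frac{8F(x_0,A_0)+2\Av_KF(x,A_0)}{27}
\ge\frac{8R-2R}{27}=\frac{2R}9 .
\]
The second equality holds because terms odd in $x$ or in $A$ average to zero, and the inequality follows from \eqref{eq:dual}. Jensen's inequality on $K'$ now gives
\[
e^{2tR/9}\le\Av_{K'}e^{tF}\le3^{2l+k^2}\Av_Ke^{tF}.\qedhere
\]
\end{proof}

The second lemma concerns a single point of $K$.

\begin{lemma}\label{lem:gauss}
For the random channel and each fixed $(x,A)\in K$,
\[
\Ex\exp\left\{\tfrac{kn}2F(x,A)\right\}\le e^{n/4}.
\]
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be the eigenvalues of $B=\frac12|x|^2A$, so that $\sum_i\mu_i=0$ and $\sum_i\mu_i^2\le\frac14$. Let $g$ be a standard complex Gaussian vector in $\C^k\otimes\C^n$. In an orthonormal eigenbasis of $B\otimes I_n$, the squared moduli of its coordinates are independent exponential variables of mean one. Hence
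\begin{equation}\label{eq:gauss}
\Ex e^{g^*(B\otimes I_n)g}=\prod_{i=1}^k(1-\mu_i)^{-n}
\le\exp\Big\{n\sum_{i=1}^k(\mu_i+\mu_i^2)\Big\}\le e^{n/4},
\end{equation}
where we used $-\log(1-\mu)\le\mu+\mu^2$ for $|\mu|\le\frac12$.

The direction $z=g/|g|$ is uniform on the sphere, so $Vx$ has the same law as $|x|z$. Moreover $|g|$ is independent of $z$, and $\Ex|g|^2=kn$. By Jensen's inequality in the variable $|g|^2$,
\[
\Ex e^{\frac{kn}2F(x,A)}=\Ex e^{kn\,z^*(B\otimes I_n)z}
\le\Ex e^{|g|^2z^*(B\otimes I_n)z}=\Ex e^{g^*(B\otimes I_n)g}\le e^{n/4}.\qedhere
\]
\end{proof}

It remains to exchange the two averages.

\begin{thm}\label{thm:radius}
The output radius of the random channel satisfies
\begin{equation}\label{eq:radius}
\Ex e^{knR/9}\le3^{2l+k^2}e^{n/4}.
\end{equation}
In particular, if $l=an$, $k^2\le\beta n$ and $C=20a+10\beta+12$, then $\Pr\{R>C/k\}\le e^{-n}$.
\end{thm}

\begin{proof}
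Take expectations in Lemma \ref{lem:max} with $t=kn/2$. Fubini's theorem and Lemma \ref{lem:gauss} give \eqref{eq:radius}. By Markov's inequality and $\log3<10/9$,
\[
\Pr\{R>C/k\}\le\exp\left\{n\left(\frac{10(2a+\beta)}9+\frac14-\frac C9\right)\right\}=e^{-13n/12}\le e^{-n}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Earlier proofs and this one}\label{sec:compare}

The proofs in \cite{BH10,ASW11,Fuk14} apply concentration of measure to the Hilbert--Schmidt distance of $\trace_{\C^n}[zz^*]$ from $I_k/k$. As a function on the sphere, this has Lipschitz constant of order one. For deviations of order $1/k$, L\'evy's lemma therefore gives only a bound $e^{-cn/k}$, whereas $e^{-cn}$ is needed. Much of the work in those papers goes into recovering the missing factor $k$.

In \cite{Fuk14} this takes a second moment computation by Schur's lemma, a comparison of mean and median, an operator norm bound on a sublevel set, a Lipschitz estimate near that set, and a localized L\'evy's lemma. The last of these rests on the concentration theorem for the sphere. Lemma \ref{lem:gauss} replaces this whole chain. Once $A$ is fixed we have a quadratic form whose eigenvalues are each repeated $n$ times, and the exponent $n$ appears directly in \eqref{eq:gauss}. The price of treating $A$ as a variable is the factor $3^{k^2}$, which the hypothesis $k^2=O(n)$ absorbs.

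Lemma \ref{lem:max} replaces the remaining steps of \cite{Fuk14}, namely the net, the approximation lemma and the union bound. It is related to Hastings' observation that one bad input forces a set of bad inputs of measure $e^{-O(n)}$; see \cite{Has09} and \cite[Section 4]{Fuk14}. In that argument the error terms near the bad input need probabilistic estimates of their own. Here only the \emph{mean} of $F$ over $K'$ matters, and the cross terms cancel by symmetry.

The proof in \cite{Col18} starts from essentially the same duality \eqref{eq:dual}. It then bounds the maximum in the limit $n\to\infty$ by strong convergence and Haagerup's inequality. The two lemmas of Section \ref{sec:tech} take the place of both theorems. They give a worse constant, but they apply as soon as $n$ is of order $k^2$.

\section{Random unitary channel}\label{sec:RU}

Let $U_1,\dots,U_k\in\mathcal U(n)$ be independent Haar unitaries, and consider
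\[
\Psi(\rho)=\frac1k\sum_{i=1}^kU_i\rho U_i^* .
\]
For this model, \cite[Section 5]{Fuk14} suggests using concentration on a product of spheres, and \cite{Col18} proves the violation as $n\to\infty$. Our argument needs only a small change.

\begin{thm}
Let $\beta>0$ and $C=32+10\beta$. If $k^2\le\beta n$ and $\log k>1+8C^2$, then $\Psi$ satisfies \eqref{eq:violation} with probability at least $1-e^{-n}$.
\end{thm}

\begin{proof}
Define $\Phi$ by the isometry $Vx=k^{-1/2}\sum_ie_i\otimes U_ix$, so that $l=n$ and $\Psi(\rho)=\trace_{\C^k}[V\rho V^*]$. The two marginals of a pure state have equal entropy. Hence $S_{\min}(\Psi)=S_{\min}(\Phi)$ and $S_{\min}(\Psi\otimes\bar\Psi)=S_{\min}(\Phi\otimes\bar\Phi)$, and it suffices to treat $\Phi$.

Every output state of $\Phi$ has all diagonal entries equal to $1/k$. We may therefore take $H$ to be the space of Hermitian matrices with zero diagonal. Both \eqref{eq:dual} and Lemma \ref{lem:max} hold with the same proofs.

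Let $g=\sum_ie_i\otimes g_i$ be a standard complex Gaussian vector, and put $z_i=g_i/|g_i|$ and $m=(\Ex|g_1|)^2$. H\"older's inequality gives
\[
m\ge\frac{(\Ex|g_1|^2)^3}{\Ex|g_1|^4}=\frac{n^2}{n+1}\ge\frac n2 .
\]
For fixed $(x,A)\in K$, the matrix $B=\frac n{4m}|x|^2A$ is thus traceless with $\|B\|_2\le\frac12$, so \eqref{eq:gauss} applies to it. Averaging over the independent lengths $|g_i|$, we get
\[
\Ex\left[g^*(B\otimes I_n)g\mid z_1,\dots,z_k\right]=\frac n4|x|^2\sum_{i\ne j}A_{ij}z_i^*z_j .
\]
The right side has the same law as $\frac{kn}4F(x,A)$. Jensen's inequality and \eqref{eq:gauss} then give $\Ex e^{knF(x,A)/4}\le e^{n/4}$. The proof of Theorem \ref{thm:radius}, with $t=kn/4$ and $a=1$, now shows that $R\le2C/k$ with probability at least $1-e^{-n}$. On this event, Lemmas \ref{lem:bell} and \ref{lem:single} give an entropy gap of at least $(\log k-1-8C^2)/k>0$.
\end{proof}

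\section{Concluding remark}

Typical additivity violation in the regime $l\sim n$, $k^2=O(n)$ follows from the single inequality \eqref{eq:radius}, which holds in all dimensions. We chose the constants to keep the proof short, and the resulting threshold is very large: for $a=\beta=1$ it is $k>e^{3529}$. By comparison, free probability reaches $k=183$ when $n\to\infty$ \cite{BCN16}. It would be interesting to know how much of this difference can be removed by using better measures than the uniform ones on $K$ and $K'$.

\end{document}
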